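\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{DHJthm}{Density Hales--Jewett Theorem}
\newtheorem*{DCSthm}{Density Carlson--Simpson Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\con}{{}^{\smallfrown}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\dhj}{\mathrm{DHJ}}
\newcommand{\dcs}{\mathrm{DCS}}
\newcommand{\udhl}{\mathrm{UDHL}}
\newcommand{\bx}{\mathrm{Box}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\uu}{\mathcal{U}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
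\newcommand{\head}[2]{\medskip\noindent #1. \textbf{#2.}}

\begin{document}

\title{Bounds for the density Carlson--Simpson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}: 05D10.}
\thanks{\textit{Key words}: left variable words, density, combinatorial lines, strong subtrees.}

\begin{abstract}
We show that the density Carlson--Simpson numbers of Dodos, Kanellopoulos and Tyros are at most exponential in the density Hales--Jewett numbers:
\[ \dcs(k,m,\delta)\leq k^{35m2^k\,\dhj(k^m,\,\delta^m/2)}. \]
Since $\dhj(k,\delta)\leq\dcs(k,1,\delta)$, the two theorems have the same quantitative strength up to elementary functions. We also prove that $\dcs(2,1,\delta)$ has order exactly $\delta^{-2}$, that $\dcs(2,m,\delta)$ is polynomially bounded in $1/\delta$, and that $\dcs(3,1,\delta)$ is bounded by a five-fold exponential. For the finite density Halpern--L\"auchli Theorem, the same method replaces the known Ackermann-type bounds by bounds which are polynomial in $1/\delta$ and elementary in all parameters.
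\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

\noindent 1.1. \textbf{Overview.} This paper concerns the quantitative relation between two results of density Ramsey Theory.

\medskip
\noindent 1.1.1. \textit{The density theorems.} Let $k\geq2$. A \textit{word over $k$} is a finite sequence of letters from $[k]=\{1,\dots,k\}$. A \textit{variable word} may also use an extra letter $v$, and must use it at least once; it is a \textit{left variable word} if it begins with $v$. We write $w(a)$ for the result of replacing $v$ by $a\in[k]$ throughout $w$, and we call $\{w(a):a\in[k]\}$ a \textit{combinatorial line}. The following strengthening of the Hales--Jewett Theorem \cite{HJ} was proved by H. Furstenberg and Y. Katznelson \cite{FK}.

\begin{DHJthm}
Given $k\geq2$ and $0<\delta\leq1$, there is a least integer $\dhj(k,\delta)$ such that, for all $n\geq\dhj(k,\delta)$, each subset of $[k]^n$ with at least $\delta k^n$ elements contains a combinatorial line.
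\end{DHJthm}

The second result involves words of several lengths. A \textit{Carlson--Simpson tree of dimension $m$} is a set
\begin{equation}\label{e:tree}
\{c\}\cup\big\{c\con w_0(a_0)\con\cdots\con w_j(a_j): 0\leq j<m,\ a_0,\dots,a_j\in[k]\big\},
\end{equation}
where $c$ is a word and $w_0,\dots,w_{m-1}$ are left variable words. When $m=1$ it is called a \textit{Carlson--Simpson line}. These configurations originate in the coloring theorem of T. J. Carlson and S. G. Simpson \cite{CS}. The density version is due to P. Dodos, V. Kanellopoulos and K. Tyros \cite[Theorem B]{DKT2}.

\begin{DCSthm}
Given $k\geq2$, $m\geq1$ and $0<\delta\leq1$, there is a least integer $\dcs(k,m,\delta)$ with the following property. If a set $A$ of words over $k$ satisfies $|A\cap[k]^l|\geq\delta k^l$ for at least $\dcs(k,m,\delta)$ values of $l$, then $A$ contains a Carlson--Simpson tree of dimension $m$.
\end{DCSthm}

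From this finite statement it is deduced in \cite[\S11]{DKT2} that every set of words with $\limsup_l k^{-l}|A\cap[k]^l|>0$ contains an infinite-dimensional tree. It is also shown there \cite[Proposition 11.13]{DKT2} that
\begin{equation}\label{e:easy}
\dhj(k,\delta)\leq\dcs(k,1,\delta).
\end{equation}

\noindent 1.1.2. \textit{The known bounds.} Sperner's Theorem shows that $\dhj(2,\delta)$ has order $\delta^{-2}$. Write $\exp_n$ for the $n$-fold iterate of the exponential function. A. Bhangale, S. Khot, Y. P. Liu and D. Minzer \cite[Theorem 1]{BKLM} proved that, for some absolute constant $c_0$,
\begin{equation}\label{e:bklm}
\dhj(3,1/x)\leq\exp_4(x^{c_0})\qquad\text{for all } x\geq2.
\end{equation}
For general $k$ the bounds of Polymath \cite{Pol} are of Ackermann type. A recent preprint of S. Shelah \cite{Sh} announces a bound in the class $\mathcal{E}^5$ of the Grzegorczyk hierarchy. We have not verified that argument, and none of our theorems depends on it.

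To our knowledge, the bounds for $\dcs(k,m,\delta)$ obtained in \cite{DKT2} have not been improved. They come from a density increment argument with its own induction on $k$, and they are of Ackermann type. Even the estimate for $\dcs(2,1,\delta)$ in \cite[Proposition 7.1]{DKT2} involves iterated Graham--Rothschild numbers. That proof does not take the density Hales--Jewett Theorem as an input, so progress on $\dhj(k,\delta)$ does not carry over to it.

\head{1.2}{The main results} Our first theorem reverses \eqref{e:easy} at the price of one exponential.

\begin{thmA}
For all $k\geq2$, $m\geq1$ and $0<\delta\leq1$ we have
\begin{equation}\label{e:A1}
\dcs(k,m,\delta)\leq k^{35m2^k\,\dhj(k^m,\,\delta^m/2)}.
\end{equation}
Moreover, if $F_k^{(m)}$ denotes the $m$-fold iterate of $F_k(x)=k^{4\,\dhj(k,1/x)}$, then
\begin{equation}\label{e:A2}
\dcs(k,m,\delta)\leq\big(F_k^{(m)}(4\delta^{-m})\big)^{10\cdot2^k}.
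\end{equation}
\end{thmA}

In particular,
\[ \dhj(k,\delta)\leq\dcs(k,1,\delta)\leq k^{35\cdot2^k\,\dhj(k,\delta/2)}. \]
By \eqref{e:easy} and \eqref{e:A1}, for each $n\geq3$ the numbers $\dcs(k,m,\delta)$ have a bound in $\mathcal{E}^n$ if and only if the numbers $\dhj(k,\delta)$ do. Thus the bound announced in \cite{Sh} would give an $\mathcal{E}^5$ bound for $\dcs(k,m,\delta)$; we do not prove a primitive recursive bound, uniform in $k$, without such an input. The proof of Theorem A does not use the results of \cite{DKT2}. It is therefore also a short deduction of the density Carlson--Simpson Theorem from the density Hales--Jewett Theorem.

For small alphabets we obtain the following explicit estimates.

\begin{thmB}
Let $m\geq1$ and $0<\delta\leq1$.
\begin{enumerate}
\item[(i)] We have $\frac14\delta^{-2}\leq\dcs(2,1,\delta)\leq18000\,\delta^{-2}$.
\item[(ii)] We have $\dcs(2,m,\delta)\leq(2/\delta)^{160m^22^m}$. In the other direction, for fixed $m$ and $\delta\to0$, we have $\dcs(2,m,\delta)\geq(1/\delta)^{(2^m-1)/m-o(1)}$.
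\item[(iii)] We have $\dcs(3,m,\delta)\leq\exp_{5m}\big((4\delta^{-m})^C\big)$ for an absolute constant $C$.
\end{enumerate}
\end{thmB}

The lower bounds in Theorem B come from known constructions. They show that the upper bound in (i) is sharp up to a constant, and that the exponent in (ii) is sharp up to a factor polynomial in $m$.

The last result concerns the density Halpern--L\"auchli Theorem \cite{DKK}. Let $b_1,\dots,b_D\geq2$ and let $T_i$ be the tree of all words over $b_i$. Following \cite{DKT1}, let $\udhl(b_1,\dots,b_D\,|\,h,\delta)$ be the least $N$ with this property: any set which has density at least $\delta$ in $T_1(l)\times\dots\times T_D(l)$ for $N$ values of $l$ contains the level product of strong subtrees of $T_1,\dots,T_D$ of height $h$ with a common level set. (The terminology is recalled in \S7.) For $D=1$ good bounds follow from the work of J. Pach, J. Solymosi and G. Tardos \cite{PST}. In general, the bounds in \cite{DKT1} have an Ackermann-type dependence on $D$.

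\begin{thmC}
Let $b_1,\dots,b_D\geq2$ and set $k=b_1\cdots b_D$. For all $m\geq1$ and $0<\delta\leq1$ we have
\[ \udhl(b_1,\dots,b_D\,|\,m+1,\delta)\leq(2/\delta)^{25m^2k^{m+1}2^k}. \]
\end{thmC}

\head{1.3}{Structure of the paper} Notation and two standard probabilistic facts are collected in \S2. In \S3 we prove a decoupling lemma, which is the main new ingredient. In \S4 we use it to establish a transference principle: a density theorem for products of lines yields a density theorem for trees, with polynomial loss in a suitable parameter. Theorems A, B and C are proved in \S5, \S6 and \S7 respectively. The sharp estimate for $\dcs(2,1,\delta)$ needs a separate argument; it is given in \S6.1, which can be read on its own.


\section{Background material}

We write $\nn=\{0,1,\dots\}$. For a nonempty finite set $Y$, we put $\dens_Y(A)=|A\cap Y|/|Y|$, and $\ave_{y\in Y}$ denotes the average over $Y$.

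\head{2.1}{Words} The set of all words over $k$ is $[k]^{<\nn}$. The positions of a word $y$ of length $n=|y|$ are $0,\dots,n-1$, and its letters are $y_0,\dots,y_{n-1}$. The initial segment of $y$ of length $l$ is $y|_l$, and $y|_I$ is the subword occupying an interval $I$ of positions. Concatenation is denoted by $\con$.

\head{2.2}{$\cc$-trees} We identify a letter $a\in[k]$ with the constant map $[k]\to[k]$ of value $a$, and the letter $v$ with the identity map. Throughout, $\cc$ is a set of maps from $[k]$ to $[k]$ which contains $[k]\cup\{v\}$. If $w$ is a word with letters in $\cc$ and $a\in[k]$, then $w(a)$ is the word over $k$ obtained by applying every letter of $w$ to $a$. This extends the notation of \S1.

\begin{defn}
A \emph{$\cc$-tree of dimension $m$} is a set of the form \eqref{e:tree}, where $c\in[k]^{<\nn}$ and each $w_j$ is a word with letters in $\cc$ which begins with $v$.
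\end{defn}

For $\cc=[k]\cup\{v\}$ these are the Carlson--Simpson trees. A larger $\cc$ is needed only in \S7.

\head{2.3}{Probabilistic preliminaries} The first lemma says that a few letters planted at random positions cannot be detected. Estimates of this kind are used extensively in \cite{Pol}.

\begin{lem}\label{l:plant}
Let $q\geq1$, and let $P_1,\dots,P_n$ be pairwise disjoint nonempty subsets of a finite set $S$, each of cardinality $b\geq knq^2$. Fix $a_1,\dots,a_n\in[k]$. Choose $x\in[k]^S$ and $p_1\in P_1,\dots,p_n\in P_n$ uniformly and independently, and form $\tilde x$ from $x$ by writing $a_i$ at position $p_i$ for every $i$. Then $|\ave F(\tilde x)-\ave F(x)|\leq1/q$ for every $F:[k]^S\to[0,1]$.
\end{lem}

\begin{proof}
The density of the law of $\tilde x$ with respect to the uniform measure is
\[ \rho(y)=\prod_{i=1}^n\frac kb\,|\{p\in P_i:y_p=a_i\}|. \]
Under the uniform measure the factors are independent, with mean $1$ and variance $(k-1)/b$. Hence $\|\rho-1\|_2^2\leq e^{1/q^2}-1\leq2/q^2$. The quantity to be estimated is $|\ave(\rho-1)(F-\frac12)|$, which is at most $\frac12\|\rho-1\|_2\leq1/q$.
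\end{proof}

The second lemma is a form of the box theorem of P. Erd\H{o}s \cite{Er}.

\begin{lem}\label{l:box}
Let $b_1,\dots,b_n\geq2$, $0<\eta\leq1$ and $R>\eta^{-b_1\cdots b_n}\sum_i\binom{b_i}2$. Then every $E\subseteq[R]^n$ of density at least $\eta$ contains a set $B_1\times\dots\times B_n$ with $|B_i|=b_i$ for all $i$.
\end{lem}

\begin{proof}
Choose $r_{i,a}\in[R]$, for $i\in[n]$ and $a\in[b_i]$, uniformly and independently. By Jensen's inequality, applied once for each $i$, the probability that all the points $(r_{1,a_1},\dots,r_{n,a_n})$ lie in $E$ is at least $\eta^{b_1\cdots b_n}$. This exceeds the probability that $r_{i,a}=r_{i,a'}$ for some $i$ and some $a\neq a'$.
\end{proof}


\section{A decoupling lemma for random variable words}

\noindent 3.1. \textbf{Statement of the main result.} We shall construct a random variable word $\sigma$ such that a product of $k$ functions, the $a$-th of which sees only $\sigma(a)$, cannot detect what happens at the first occurrence of $v$. For a variable word $\sigma$, let $\nu(\sigma)$ be the position of this first occurrence.

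\begin{defn}\label{d:system}
A \emph{system of length $M$} consists of the following data.
\begin{enumerate}
\item[(a)] Independent finite-valued random variables $\omega_0,\dots,\omega_{M-1}$.
\item[(b)] For all $i<M$ and $a\in[k]$, a function $Z_i(a)$ of $\omega_i$. For a word $y$ over $k$ of length $n\leq M$ we put $Z[y]=\big(Z_0(y_0),\dots,Z_{n-1}(y_{n-1})\big)$.
\item[(c)] Deterministic functions $f_1,\dots,f_k$ and $g_0,\dots,g_{M-1}$ with values in $[-1,1]$, such that $\ave\,g_i(z,\omega_i)=0$ for every $i<M$ and every fixed $z$.
\end{enumerate}
For a variable word $\sigma$ of length $M$ we set
\[ g[\sigma]=g_{\nu(\sigma)}\big(Z[\sigma|_{\nu(\sigma)}],\,\omega_{\nu(\sigma)}\big). \]
\end{defn}

\begin{lem}\label{l:dec}
Let $k\geq2$ and $q\geq1$ be integers and set $M=q^{2^{k+1}-2}$. There is a random variable word $\sigma$ over $k$ of length $M$ such that $\nu(\sigma)$ is uniformly distributed on $\{0,\dots,M-1\}$ and, for every system of length $M$ independent of $\sigma$,
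\begin{equation}\label{e:dec}
\Big|\ave\Big[g[\sigma]\prod_{a=1}^kf_a\big(Z[\sigma(a)]\big)\Big]\Big|\leq\frac2q.
\end{equation}
\end{lem}

We call this random word a \textit{mask}. The proof removes the functions $f_a$ one at a time by the Cauchy--Schwarz inequality, as in the work of L. Babai, N. Nisan and M. Szegedy \cite{BNS} on multiparty communication. The recursive structure of the mask is akin to the tree pointer jumping problem studied by E. Viola and A. Wigderson \cite{VW}.

\head{3.2}{Proof of Lemma \ref{l:dec}} For $j\in[k]$ put $r_j=q^{2^{k-j+1}}$ and $M_j=r_1\cdots r_j$. Also put $M_0=1$, and note that $M_k=M$. We define random variable words $\sigma^{(j)}$ of length $M_j$ recursively, starting with $\sigma^{(0)}=(v)$. For $j\in[k]$, write $r=r_j$, take independent copies $\tau_1,\dots,\tau_r$ of $\sigma^{(j-1)}$, and for $s\in[r]$ set
\begin{equation}\label{e:mask}
\sigma_s=\tau_1(j)\con\cdots\con\tau_{s-1}(j)\con\tau_s\con\cdots\con\tau_r.
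\end{equation}
Let $\sigma^{(j)}=\sigma_s$, where $s$ is uniform in $[r]$ and independent of the $\tau_i$. Since $\nu(\sigma_s)=(s-1)M_{j-1}+\nu(\tau_s)$, induction shows that $\nu(\sigma^{(j)})$ is uniformly distributed.

Let $\ee_j$ be the supremum of
\begin{equation}\label{e:epsj}
\Big|\ave\Big[g[\sigma^{(j)}]\prod_{a=1}^jf_a\big(Z[\sigma^{(j)}(a)]\big)\Big]\Big|
\end{equation}
over all systems of length $M_j$ independent of $\sigma^{(j)}$. By Definition \ref{d:system}(c) we have $\ee_0=0$. We claim that
\begin{equation}\label{e:rec}
\ee_j^2\leq 1/r_j+\ee_{j-1}\qquad\text{for every } j\in[k].
\end{equation}
Fix a system of length $M_j$ and put $Y_s=g[\sigma_s]\prod_{a<j}f_a(Z[\sigma_s(a)])$. By \eqref{e:mask}, the word $\sigma_s(j)$ does not depend on $s$. So the Cauchy--Schwarz inequality bounds the square of \eqref{e:epsj} by
\[ \ave\Big(\frac1r\sum_{s=1}^rY_s\Big)^2\leq\frac1r+\max_{t<s}|\ave\,Y_tY_s|. \]
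Fix $t<s$, and let $I$ be the interval of positions occupied by $\tau_s$. Condition on the words $\tau_i$ with $i\neq s$ and on the variables $\omega_i$ with $i\notin I$. We then have the following.
\begin{enumerate}
\item[(1)] The factor $g[\sigma_t]$ is constant, because it involves only positions to the left of $I$.
\item[(2)] For $a<j$, both $\sigma_t(a)$ and $\sigma_s(a)$ equal $\tau_s(a)$ on $I$ and are fixed outside $I$. So $f_a(Z[\sigma_t(a)])f_a(Z[\sigma_s(a)])=f'_a(Z'[\tau_s(a)])$, where $Z'$ is formed from the variables $(\omega_i)_{i\in I}$ and $|f_a'|\leq1$.
\item[(3)] We have $g[\sigma_s]=g'[\tau_s]$, where $g'_i(z,\omega)=g_{\min I+i}(z^*\con z,\omega)$ and $z^*$ is the fixed sequence $Z[\tau_1(j)\con\cdots\con\tau_{s-1}(j)]$. The functions $g'_i$ satisfy Definition \ref{d:system}(c).
\end{enumerate}
Thus, up to a constant in $[-1,1]$, the conditional expectation of $Y_tY_s$ is of the form \eqref{e:epsj} with $j-1$ in place of $j$. Hence $|\ave\,Y_tY_s|\leq\ee_{j-1}$, and \eqref{e:rec} follows.

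Finally, if $\ee_{j-1}\leq2q^{-2^{k-j+1}}$, then \eqref{e:rec} gives $\ee_j\leq\sqrt3\,q^{-2^{k-j}}\leq 2q^{-2^{k-j}}$. Therefore $\ee_k\leq2/q$, and we take $\sigma=\sigma^{(k)}$. \qed


\section{A transference principle}

\noindent 4.1. \textbf{Statement of the main result.} The input of the principle is a density theorem for products of lines, which says nothing about where the variable first occurs. We record such a theorem in the following form.

\begin{defn}\label{d:det}
Let $m\geq1$ and $0<\eta\leq1$. An \emph{$(m,\eta)$-detector over $\cc$} consists of positive integers $d_0,\dots,d_{m-1}$, a probability measure $\pi$ on $[k]^{d_0}\times\dots\times[k]^{d_{m-1}}$, and a set $\uu$ of tuples $u=(u_0,\dots,u_{m-1})$, where $u_j\in\cc^{d_j}$ contains the letter $v$. We require that every set $E$ with $\pi(E)\geq\eta$ contains
\[ \bx(u)=\big\{\big(u_0(a_0),\dots,u_{m-1}(a_{m-1})\big):a_0,\dots,a_{m-1}\in[k]\big\} \]
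for some $u\in\uu$. Let $\kappa(u)$ be the product, over $j<m$, of the proportion of letters of $u_j$ equal to $v$. The \emph{cost} of the detector is $K=\sum_{u\in\uu}1/\kappa(u)$.
\end{defn}

Note that $K\geq|\uu|\geq1$ and $1/\kappa(u)\leq d_0\cdots d_{m-1}$.

\begin{thm}\label{t:trans}
Let $k\geq2$, $m\geq1$ and $0<\delta\leq1$, and suppose that there is an $(m,\delta^m/2)$-detector over $\cc$ of cost $K$. Then there is an integer
\[ N\leq\big(11mK\delta^{-m-1}\big)^{5\cdot2^k} \]
such that every $A\subseteq[k]^{<\nn}$ with $\dens_{[k]^l}(A)\geq\delta$ for at least $N$ values of $l$ contains a $\cc$-tree of dimension $m$.
\end{thm}

\head{4.2}{Overview} Consider the case of Carlson--Simpson lines. Averaging over random subspaces, in the manner of P. Varnavides \cite{Va} and of \cite{Pol}, produces many lines inside one level of $A$. The difficulty is that the \textit{root} of such a line, that is, the segment preceding the first variable, must also lie in $A$, and conditioning on the line lying in $A$ might bias the root. We therefore cut the positions into blocks and let a mask decide which blocks may carry variables. By Lemma \ref{l:dec}, the part of the root lying in the first of these blocks can be resampled at negligible cost. After resampling, the requirement on the root is merely one more dense condition, which the detector can handle. For trees of dimension $m$ we do this in $m$ consecutive zones.

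\head{4.3}{Proof of Theorem \ref{t:trans}} Fix the detector, put $\eta=\delta^m/2$, and set
\begin{equation}\label{e:par}
q=\lfloor10mK\delta^{-m-1}\rfloor+1,\quad M=q^{2^{k+1}-2},\quad b=kmMq^2,\quad N=mq\cdot M\cdot b.
\end{equation}
Since $m\leq q$ and $k\leq q^k$, we have $N=km^2q^{2^{k+2}-1}\leq q^{5\cdot2^k}$. Also $q\leq11mK\delta^{-m-1}$, so $N$ obeys the stated bound. Let $L\subseteq\nn$ have $N$ elements, and let $\dens_{[k]^l}(A)\geq\delta$ for all $l\in L$. Assume, towards a contradiction, that $A$ contains no $\cc$-tree of dimension $m$.

For a word $y$ with $|y|\in L$ let $f(y)=\delta\,\mathbf{1}_A(y)/\dens_{[k]^{|y|}}(A)$. Then $0\leq f\leq\mathbf{1}_A$, and $f$ has average exactly $\delta$ on $[k]^l$ for each $l\in L$.

\medskip
\noindent\textit{Step 1: selection of the zones.} Split $\{0,\dots,\max L\}$ into $mqM$ intervals, called \textit{blocks}, each containing $b$ elements of $L$. Group them into $mq$ \textit{zones}, each the union of $M$ consecutive blocks. For a block $I$ and a word $y$ with $|y|\geq\min I$ put
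\[ h_I(y)=\ave_{l\in L\cap I}\,\ave_{y'\in[k]^{l-\min I}}\,f\big(y|_{\min I}\con y'\big). \]
For a zone $J$ let $H_J$ be the average of $h_I$ over the blocks $I\subseteq J$.

On $[k]^{\max L}$ each $H_J$ takes values in $[0,1]$ and has mean $\delta$. By Jensen's inequality, $(\ave_JH_J)^{m+1}$ has mean at least $\delta^{m+1}$. Among all $(m+1)$-tuples of zones, the proportion with a repeated entry is at most $\binom{m+1}2/(mq)\leq m/q$. Hence there are zones $J_0<\dots<J_m$ such that $H_{J_0}\cdots H_{J_m}$ has mean at least $\delta^{m+1}-m/q$.

The first $m$ factors of this product depend only on positions to the left of $J_m$. So its mean is unchanged if $H_{J_m}(y)$ is replaced by $\ave_{l\in L\cap J_m}f(y|_l)$. We may therefore fix $n\in L\cap J_m$ with
\begin{equation}\label{e:zones}
\ave_{y\in[k]^n}\,f(y)\prod_{j<m}H_{J_j}(y)\geq\delta^{m+1}-\frac mq.
\end{equation}

\noindent\textit{Step 2: a random tree.} Choose the following objects, all independently:
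\begin{enumerate}
\item[(a)] two uniform words $x,x'\in[k]^n$;
\item[(b)] for each $j<m$, a mask $\sigma_j$ of length $M$, as in Lemma \ref{l:dec};
\item[(c)] for each $j<m$ and each block $I\subseteq J_j$, two uniform \textit{marks} $p_I,p_I'\in L\cap I$ and two uniform \textit{labels} $\lambda_I,\lambda_I'\in\{0,\dots,d_j-1\}$.
\end{enumerate}
Put $\omega_I=(x|_I,p_I,\lambda_I)$ and $\omega'_I=(x'|_I,p'_I,\lambda'_I)$. Assign the letters of $\sigma_j$, in order, to the blocks of $J_j$. A block is \textit{open} if it receives $v$, and \textit{closed} if it receives a letter of $[k]$. Let $I_j$ be the first open block of $J_j$. The blocks $I_0,\dots,I_{m-1}$ are independent, and each is uniformly distributed in its zone.

Fix $u\in\uu$ and write $u_{j,\lambda}$ for the letter of $u_j$ at position $\lambda$. We form $W\in\cc^n$ by modifying $x$ as follows. For each $j<m$ and each block $I\subseteq J_j$, we write at position $p_I$ the letter $u_{j,\lambda_I}$ if $I$ is open, and the letter $u_{j,\lambda_I}(a)$ if $I$ is closed and has received $a$. For $t=(t_0,\dots,t_{m-1})\in[k]^m$, let $W[t]\in[k]^n$ be obtained from $W$ by applying the letters in $J_j$ to $t_j$, for every $j<m$. For $j<m$ set
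\begin{align}
B_j[t]&=W[t]|_{\min I_j}\con x|_{[\min I_j,\,p_{I_j})}=W[t]|_{p_{I_j}},\label{e:B}\\
B'_j[t]&=W[t]|_{\min I_j}\con x'|_{[\min I_j,\,p'_{I_j})}.\label{e:Bp}
\end{align}
We define $\{0,1\}$-valued random variables by
\[ G_j=\mathbf{1}[u_{j,\lambda_{I_j}}=v]\prod_t\mathbf{1}_A(B_j[t]),\qquad G'_j=\mathbf{1}[u_{j,\lambda'_{I_j}}=v]\prod_t\mathbf{1}_A(B'_j[t]) \]
for $j<m$, and $G_m=\prod_t\mathbf{1}_A(W[t])$.

\begin{claim}\label{c:zero}
The product $G_0\cdots G_m$ vanishes identically.
\end{claim}

\begin{proof}
Suppose that it equals $1$ at some outcome. Write $l_j=p_{I_j}$ for $j<m$, and $l_m=n$. Let $c=W|_{l_0}$ and $w_j=W|_{[l_j,l_{j+1})}$. Every $w_j$ begins with $v$. The word $c$ has only constant letters, and the nonconstant letters of $w_j$ all lie in $J_j$. Hence $W[t]|_{l_j}=c\con w_0(t_0)\con\cdots\con w_{j-1}(t_{j-1})$ for all $j\leq m$ and all $t$. These words belong to $A$ and form a $\cc$-tree of dimension $m$, contrary to our assumption.
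\end{proof}

\noindent\textit{Step 3: resampling.} This is the only place where Lemma \ref{l:dec} is applied.

\begin{claim}\label{c:res}
We have $\ave[G'_0\cdots G'_{m-1}G_m]\leq2m/q$.
\end{claim}

\begin{proof}
By Claim \ref{c:zero} and telescoping, it suffices to show that for each $j<m$
\begin{equation}\label{e:tel}
\big|\ave\big[G'_0\cdots G'_{j-1}\,(G_j-G'_j)\,G_{j+1}\cdots G_m\big]\big|\leq2/q.
\end{equation}
Condition on everything except $\sigma_j$ and the variables $\omega_I,\omega'_I$ with $I\subseteq J_j$. Then $G'_0,\dots,G'_{j-1}$ are constant, and each $W[t]$ is fixed outside $J_j$. Number the blocks of $J_j$ by $0,\dots,M-1$. For such a block $I$ and $a\in[k]$, let $Z_I(a)$ be the word $x|_I$ with $u_{j,\lambda_I}(a)$ written at position $p_I$. This is a function of $\omega_I$, and $W[t]|_{J_j}$ is the concatenation of the entries of $Z[\sigma_j(t_j)]$.

For $j<i<m$, the word $B_i[t]$ is an initial segment of $W[t]$ whose length is fixed by the conditioning, and the label $\lambda_{I_i}$ is fixed too. Grouping the factors according to the value of $t_j$, we obtain
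\[ G_{j+1}\cdots G_m=\prod_{a=1}^kf_a\big(Z[\sigma_j(a)]\big) \]
for some $\{0,1\}$-valued functions $f_a$. Next let $\nu=\nu(\sigma_j)$, which is the number of the block $I_j$. By \eqref{e:B} and \eqref{e:Bp}, there are $\{0,1\}$-valued functions $\gamma_0,\dots,\gamma_{M-1}$ with
\[ G_j=\gamma_\nu\big(Z[\sigma_j|_\nu],\omega_\nu\big)\quad\text{and}\quad G'_j=\gamma_\nu\big(Z[\sigma_j|_\nu],\omega'_\nu\big). \]
The variables $\omega'_I$ with $I\subseteq J_j$ occur in \eqref{e:tel} only through $G_j'$. Averaging over them turns $G_j-G_j'$ into $g[\sigma_j]$, where $g_i(z,\omega)=\gamma_i(z,\omega)-\ave\,\gamma_i(z,\omega_i)$. These data form a system of length $M$ independent of $\sigma_j$, so \eqref{e:tel} follows from Lemma \ref{l:dec}.
\end{proof}

Let $\mathcal{A}_u$ be the event that $W[t]\in A$ and $B'_j[t]\in A$ for all $t$ and all $j<m$. This event does not involve the labels $\lambda'_I$. Hence $\ave[G'_0\cdots G'_{m-1}G_m]=\kappa(u)\prob(\mathcal{A}_u)$, and Claim \ref{c:res} gives
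\begin{equation}\label{e:Au}
\prob(\mathcal{A}_u)\leq\frac{2m}{q\,\kappa(u)}.
\end{equation}

\noindent\textit{Step 4: a random subspace.} We now describe these events through maps which do not depend on $u$. For $z=(z_0,\dots,z_{m-1})\in[k]^{d_0}\times\dots\times[k]^{d_{m-1}}$, let $\Psi_m(z)\in[k]^n$ be obtained from $x$ by writing $z_{j,\lambda_I}$ at position $p_I$, for each $j<m$ and each \textit{open} block $I\subseteq J_j$. For $j<m$ let
\[ \Psi_j(z)=\Psi_m(z)|_{\min I_j}\con x'|_{[\min I_j,\,p'_{I_j})}. \]
Let $\mathcal{B}_u$ be the event that $\Psi_j(z)\in A$ for all $j\leq m$ and all $z\in\bx(u)$.

The event $\mathcal{B}_u$ is exactly what $\mathcal{A}_u$ becomes if, in forming $W$, the closed blocks are left unmodified. Condition on everything except the letters of $x$ and the marks $p_I$ in the closed blocks. There are at most $mM$ such blocks, and the letters to be written in them are now fixed. So Lemma \ref{l:plant} yields $\prob(\mathcal{B}_u)\leq\prob(\mathcal{A}_u)+1/q$. Summing over $u$ and using \eqref{e:Au}, we get
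\begin{equation}\label{e:upper}
\sum_{u\in\uu}\prob(\mathcal{B}_u)\leq\frac{2mK+|\uu|}{q}\leq\frac{3mK}q.
\end{equation}

\begin{claim}\label{c:low}
We have $\sum_{u\in\uu}\prob(\mathcal{B}_u)\geq\delta^{m+1}/2-(m+1)/q$.
\end{claim}

\begin{proof}
No open block precedes $I_0$, so the word $\Psi_0=\Psi_0(z)$ does not depend on $z$. Given $I_0$ and $p'_{I_0}$ it is uniformly distributed on a level belonging to $L$, whence $\ave f(\Psi_0)=\delta$. Consider the random set
\[ E=\{z:\Psi_j(z)\in A\text{ for } j=1,\dots,m\}. \]
If $\Psi_0\in A$ and $\pi(E)\geq\eta$, then some $\mathcal{B}_u$ occurs, by Definition \ref{d:det}. The indicator of the event that $\Psi_0\in A$ and $\pi(E)\geq\eta$ is at least $f(\Psi_0)(\pi(E)-\eta)$. Since $f\leq\mathbf{1}_A$, it follows that
\begin{equation}\label{e:low1}
\sum_{u\in\uu}\prob(\mathcal{B}_u)\geq\sum_z\pi(z)\,\ave\prod_{j=0}^mf\big(\Psi_j(z)\big)-\eta\delta.
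\end{equation}
Fix $z$, and condition on the masks and the labels. Averaging over $x'$ and the marks $p'_I$ turns the product in \eqref{e:low1} into $F(\Psi_m(z))$, where $F=f\cdot\prod_{j<m}h_{I_j}$. By Lemma \ref{l:plant}, applied to the open blocks, the conditional mean of $F(\Psi_m(z))$ is at least $\ave_{y\in[k]^n}F(y)-1/q$. Averaging over the masks replaces each $h_{I_j}$ by $H_{J_j}$. Therefore, by \eqref{e:zones},
\[ \ave\prod_{j=0}^mf\big(\Psi_j(z)\big)\geq\delta^{m+1}-\frac{m+1}q. \]
As $\eta\delta=\delta^{m+1}/2$, the claim follows from \eqref{e:low1}.
\end{proof}

Claim \ref{c:low} and \eqref{e:upper} give $\delta^{m+1}/2\leq5mK/q$. This contradicts the choice of $q$ in \eqref{e:par} and proves Theorem \ref{t:trans}. \qed


\section{Proof of Theorem A}

In this section $\cc=[k]\cup\{v\}$, $\eta=\delta^m/2$ and $\pi$ is the uniform measure. A single point contains no line, so for all $k'\geq2$ and $0<\beta\leq1$
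\begin{equation}\label{e:point}
(k')^{\dhj(k',\beta)}>1/\beta.
\end{equation}

\head{5.1}{Proof of \eqref{e:A1}} Let $d=\dhj(k^m,\eta)$ and $d_0=\dots=d_{m-1}=d$. Identify $([k]^d)^m$ with the set of words of length $d$ over the alphabet $[k]^m$. A variable word over this alphabet has $m$ coordinate projections $u_0,\dots,u_{m-1}$, which are variable words over $k$, and its line is precisely $\bx(u)$. The tuples $u$ arising in this way therefore form an $(m,\eta)$-detector, of cost
\[ K\leq(k^m+1)^d\,d^m\leq k^{3md}. \]
By \eqref{e:point} we have $k^{md}>2\delta^{-m}$, so $\delta^{-m-1}\leq k^{2md}/4$. Also $11m/4\leq4^m\leq k^{2md}$. Hence $11mK\delta^{-m-1}\leq k^{7md}$, and \eqref{e:A1} follows from Theorem \ref{t:trans}. \qed

\head{5.2}{Proof of \eqref{e:A2}} Put $x_0=2/\eta=4\delta^{-m}$, and recursively
\[ d_j=\dhj(k,1/x_j),\qquad x_{j+1}=F_k(x_j)=k^{4d_j}. \]
By \eqref{e:point}, $k^{d_j}>x_j$, and so $x_{j+1}>x_j^4$.

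We show by downward induction on $j\leq m$ that every subset $E$ of $\prod_{j\leq i<m}[k]^{d_i}$ of density at least $2/x_j$ contains a product of lines, one from each factor. For $j=m$ this only says that $E$ is nonempty. Let $j<m$. For a proportion at least $1/x_j$ of the points $y\in\prod_{j<i<m}[k]^{d_i}$, the section of $E$ at $y$ has density at least $1/x_j$ in $[k]^{d_j}$, and thus contains a line. There are at most $(k+1)^{d_j}$ lines. So a single line serves for a set of points $y$ of density at least
\[ x_j^{-1}(k+1)^{-d_j}\geq k^{-3d_j}\geq2/x_{j+1}, \]
and the inductive hypothesis applies to this set.

The case $j=0$ shows that the set of all tuples of variable words of lengths $d_0,\dots,d_{m-1}$ is an $(m,\eta)$-detector. Its cost satisfies
\[ K\leq\prod_{j<m}d_j(k+1)^{d_j}\leq x_1\cdots x_m\leq x_m^{4/3}. \]
Moreover $11\delta^{-m-1}\leq x_0^2\leq x_m^{1/2}$, and $m\leq x_m^{1/6}$ because $x_m\geq4^{4^m}$. Hence $11mK\delta^{-m-1}\leq x_m^2$, and \eqref{e:A2} follows from Theorem \ref{t:trans}. \qed


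\section{Proof of Theorem B}

\noindent 6.1. \textbf{Estimating the numbers $\dcs(2,1,\delta)$.} The upper bound is contained in the following Sperner-type inequality.

\begin{prop}\label{p:sp}
If $A\subseteq[2]^{<\nn}$ contains no Carlson--Simpson line, then for every finite $L\subseteq\nn$ we have
\[ \sum_{l\in L}\dens_{[2]^l}(A)\leq134\sqrt{|L|}. \]
\end{prop}

As in D. Lubell's proof of Sperner's Theorem \cite{Lu}, we use a random chain which meets each level of $A$ at most once. Here the chain has to be grown adaptively, since it may branch only at elements of $A$.

\begin{lem}\label{l:half}
Let $A$ be as in Proposition \ref{p:sp}, let $N\geq1$, and let $L\subseteq\{0,\dots,n-1\}$ with $|L|\leq N$. For $y\in[2]^n$ put $T(y)=|\{l\in L:y|_l\in A\}|$. Then $T(y)\geq66\sqrt N$ for at most half of the words $y\in[2]^n$.
\end{lem}

\begin{proof}
Set $\lambda=(132\sqrt N)^{-1/2}$. For $l=0,\dots,n$ we construct a random partition of $[0,1)$ into intervals, and random words $y^l(s)\in[2]^l$, $s\in[0,1)$, which are constant on each interval and have the following property.
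\begin{enumerate}
\item[($*$)] If $s<s'$ lie in different intervals, then $y^l(s)=c\con w(1)$ and $y^l(s')=c\con w(2)$ for some $c\in A$ and some left variable word $w$.
\end{enumerate}
We start with the trivial partition and the empty word. At stage $l<n$, property ($*$) and the assumption on $A$ show that at most one interval carries a word of $A$. If $l\in L$ and there is such an interval, let $\alpha_l$ be its length; otherwise let $\alpha_l=0$. With probability $\lambda\sqrt{\alpha_l}$ we split this interval at its midpoint $\theta$, and we extend $y^l(s)$ by the letter $1$ for all $s<\theta$ and by the letter $2$ for all $s\geq\theta$. With the remaining probability we keep the partition and extend all the words by one common, uniformly random letter. In both cases ($*$) is preserved.

Let $g=\ave\sum_l\alpha_l=\int_0^1\ave\,T(y^n(s))\,ds$, and let $S$ be the number of splits. By the Cauchy--Schwarz inequality,
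\[ \ave S=\lambda\,\ave\sum_{l\in L}\sqrt{\alpha_l}\leq\lambda\sqrt{Ng}. \]
Consider the sum of the square roots of the lengths of the intervals. It starts at $1$, and a split at stage $l$ increases it by $(\sqrt2-1)\sqrt{\alpha_l}$. So its final value has mean $1+(\sqrt2-1)\lambda g$. On the other hand, this value is at most $\sqrt{1+S}\leq1+\sqrt S$. Hence $(\sqrt2-1)\lambda g\leq\lambda^{1/2}(Ng)^{1/4}$. As $(\sqrt2-1)^{-4}<34$, we get $g^3\leq34N\lambda^{-2}=4488N^{3/2}$, and so
\begin{equation}\label{e:g}
g\leq16.5\sqrt N\qquad\text{and}\qquad\lambda^2g\leq1/8.
\end{equation}

Fix $s$ with $\ave\,T(y^n(s))\leq g$. By Markov's inequality, $T(y^n(s))\geq66\sqrt N$ with probability at most $1/4$. Given the whole history up to stage $l$, the next letter of $y^n(s)$ takes its two values with probabilities $(1\pm\lambda\sqrt{\alpha_l})/2$. The relative entropy of this law with respect to the uniform law (in natural logarithms) is at most $\lambda^2\alpha_l$. By the chain rule and the convexity of relative entropy, the law of $y^n(s)$ has relative entropy at most $\lambda^2g\leq1/8$ with respect to the uniform measure on $[2]^n$. Pinsker's inequality then bounds the total variation distance between these two measures by $\sqrt{1/16}=1/4$; see \cite{CT} for these standard facts. The lemma follows.
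\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sp}]
We may assume that $N=|L|\geq1$. Let $y$ be uniform in $[2]^{\max L+1}$, let $T$ be as in Lemma \ref{l:half}, and put $t=\lceil66\sqrt N\rceil\leq67\sqrt N$. Then $\prob(T\geq t)\leq1/2$.

Let $j\geq1$. On the event $T\geq jt$, let $l$ be the $jt$-th element of $L$ with $y|_l\in A$, and condition on $c=y|_{l+1}$. The remaining letters of $y$ are uniform, and $\{z:c\con z\in A\}$ contains no Carlson--Simpson line. Applying Lemma \ref{l:half} to this set and to the remaining levels, we get $\prob(T\geq(j+1)t)\leq\frac12\prob(T\geq jt)$. Therefore
\[ \sum_{l\in L}\dens_{[2]^l}(A)=\ave T\leq t\sum_{j\geq0}2^{-j}\leq134\sqrt N.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
By Proposition \ref{p:sp}, a set with no Carlson--Simpson line has density at least $\delta$ on at most $134^2\delta^{-2}$ levels. Thus $\dcs(2,1,\delta)\leq134^2\delta^{-2}+1\leq18000\,\delta^{-2}$. For the lower bound, take all words $y$ in which the letter $2$ occurs exactly $\lfloor|y|/2\rfloor$ times. This set contains no combinatorial line. Its density in $[2]^l$ is $1$ for $l=0$ and at least $1/(2\sqrt l)$ for $l\geq1$, so it is at least $\delta$ whenever $l\leq\delta^{-2}/4$.
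\end{proof}

\head{6.2}{Estimating the numbers $\dcs(2,m,\delta)$} Let $\eta=\delta^m/2$ and $R=\lfloor2m\eta^{-2^m}\rfloor$. For $s\in[R]$ let $y^s\in[2]^R$ consist of $s$ twos followed by $R-s$ ones. Any two of these words form a combinatorial line. Take $d_j=R$ for all $j$, and let $\pi$ be the uniform measure on $\{y^1,\dots,y^R\}^m$. By Lemma \ref{l:box}, every set of $\pi$-measure at least $\eta$ contains a product of $m$ such lines. This gives an $(m,\eta)$-detector over $[2]\cup\{v\}$ of cost $K\leq R^{2m}\cdot R^m$. Now $R\leq(2/\delta)^{2m2^m}$ and
\begin{equation}\label{e:small}
11m\delta^{-m-1}\leq(2/\delta)^{4m}.
\end{equation}
Hence $11mK\delta^{-m-1}\leq(2/\delta)^{8m^22^m}$, and Theorem \ref{t:trans} gives the upper bound in Theorem B(ii).

For the lower bound we follow the method of D. Gunderson, V. R\"odl and A. Sidorenko \cite{GRS}. By a \textit{cube} we mean a set $\{e_0+\sum_{i\in P}e_i:P\subseteq[m]\}$ with integers $e_0$ and $e_1,\dots,e_m\geq1$. By Behrend's theorem \cite{Be}, there is $S_0\subseteq[n]$ of size $n^{1-o(1)}$ with no three-term arithmetic progression. Every cube in $S_0$ has $2^m$ distinct elements. Indeed, otherwise two disjoint nonempty subsets of $[m]$ would give the same sum $e$, and then $e_0,e_0+e,e_0+2e\in S_0$.

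There are at most $n^{m+1}$ cubes in $S_0$. Keep each element of $S_0$ independently with probability $p$, where $p^{2^m-1}=|S_0|/(2n^{m+1})$, and delete a point from each surviving cube. For some outcome this leaves a cube-free set $S$ with $|S|\geq p|S_0|/2=n^{1-m/(2^m-1)-o(1)}$.

For each $l\leq n$, averaging gives an integer $h_l\in[-n,n]$ such that the words of $[2]^l$ whose number of twos lies in $S+h_l$ have density at least $|S|/(2n+1)$. The union of these sets over $l\leq n$ contains no Carlson--Simpson tree of dimension $m$, since counting the twos in the top level of such a tree would produce a cube in $S$. Thus $\dcs(2,m,\delta)>n$ whenever $\delta\leq|S|/(2n+1)=n^{-m/(2^m-1)-o(1)}$. This completes the proof of Theorem B(ii). \qed

\head{6.3}{Estimating the numbers $\dcs(3,m,\delta)$} By \eqref{e:bklm}, if $C\geq80$ is a sufficiently large absolute constant, then for all $x\geq2$
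\[ F_3(x)^C\leq\exp\big(4C\log3\cdot\exp_4(x^{c_0})\big)\leq\exp_5(x^C). \]
Induction on $m$ gives $F_3^{(m)}(x)^C\leq\exp_{5m}(x^C)$. Theorem B(iii) now follows from \eqref{e:A2} with $x=4\delta^{-m}$. \qed


\section{Proof of Theorem C}

\noindent 7.1. \textbf{Level products as $\cc$-trees.} Order $T_i=[b_i]^{<\nn}$ by end-extension, so that its $l$-th level is $T_i(l)=[b_i]^l$. A \textit{strong subtree} of $T_i$ of height $m+1$ is a set $S(0)\cup\dots\cup S(m)$ with the following properties: $S(j)\subseteq T_i(l_j)$ for some $l_0<\dots<l_m$, which form its \textit{level set}; $S(0)$ is a singleton; and for $j<m$ the set $S(j+1)$ consists of exactly one extension of $s\con a$ for each $s\in S(j)$ and $a\in[b_i]$. The \textit{level product} of $S_1,\dots,S_D$ is $\bigcup_jS_1(j)\times\dots\times S_D(j)$.

Identify $[k]$ with $[b_1]\times\dots\times[b_D]$. As in \cite[\S11.6]{DKT2}, this identifies $[k]^l$ with $T_1(l)\times\dots\times T_D(l)$. Let $\cc$ be the set of all product maps $\psi_1\times\dots\times\psi_D$ with $\psi_i:[b_i]\to[b_i]$. It contains the constant maps and the identity.

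If $w$ is a word with letters in $\cc$ which begins with $v$, then the $i$-th coordinate of $w(a)$ depends only on the $i$-th coordinate of $a$, and begins with it. Consequently the $D$ coordinate projections of a $\cc$-tree of dimension $m$ are strong subtrees of height $m+1$ with a common level set, and their level product is the $\cc$-tree itself. So it suffices to find a detector over $\cc$ of small cost.

\head{7.2}{The detector} Let $\eta=\delta^m/2$ and $R=\lfloor mk^2\eta^{-k^m}\rfloor$. Let $\Delta$ be the set of all tuples $\phi=(\phi_1,\dots,\phi_D)$ of maps $\phi_i:[R]\to[b_i]$. We take $d_j=|\Delta|$ for all $j$ and index positions by $\Delta$, in any order. For $r\in[R]^D$, let $y^r\in[k]^\Delta$ be the word whose letter at $\phi$ is $(\phi_1(r_1),\dots,\phi_D(r_D))$. Let $\pi$ be the image of the uniform measure on $([R]^D)^m$ under the map which applies $r\mapsto y^r$ to each of the $m$ factors.

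For a tuple $e=(e_1,\dots,e_D)$ of injections $e_i:[b_i]\to[R]$, let $u^e\in\cc^\Delta$ be the word whose letter at $\phi$ is $(\phi_1\circ e_1)\times\dots\times(\phi_D\circ e_D)$. Then
\[ u^e(a)=y^{(e_1(a_1),\dots,e_D(a_D))}\qquad\text{for all } a=(a_1,\dots,a_D)\in[k]. \]
Since $\sum_ib_i\leq k$, there are at most $R^k$ tuples $e$, and the proportion of letters of $u^e$ equal to $v$ is $\prod_ib_i^{-b_i}\geq k^{-k}$. Let $\uu$ be the set of all $m$-tuples of words of the form $u^e$.

We apply Lemma \ref{l:box} in $[R]^{mD}$, with each of the side lengths $b_1,\dots,b_D$ repeated $m$ times. Their product is $k^m$, and $m\sum_i\binom{b_i}2\leq mk^2/2$, so the hypothesis of the lemma holds. Hence every set of $\pi$-measure at least $\eta$ contains $\bx(u)$ for some $u\in\uu$. We have thus constructed an $(m,\eta)$-detector of cost $K\leq(kR)^{mk}$.

Finally, $kR\leq mk^3(2/\delta)^{mk^m}\leq(2/\delta)^{4mk^m}$. Together with \eqref{e:small} this gives $11mK\delta^{-m-1}\leq(2/\delta)^{5m^2k^{m+1}}$, and Theorem C follows from Theorem \ref{t:trans}. \qed


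\end{document}
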